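\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cor}{cor}
\numberwithin{equation}{section}

\title{Sharp lower bounds on the clique number of quasi-random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a quasi-random graph with $n$ vertices and property $QR(\theta)$ has clique number and independence number both at least $(2-2\theta-o(1))\log_2 n$. This is twice the classical greedy bound, and the constant is best possible for every $\theta$. The proof uses only a signed count of $4$-cycles. As an application, the Paley-like graphs defined by admissible polynomials of bounded degree over $\F_q$ all have cliques of size $(1-o(1))\log_2 q$. In particular, $\F_q$ contains a Diophantine tuple of this size.
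\end{abstract}

\maketitle

\section{Introduction}

In this paper all graphs are finite, simple and nonempty, and $q$ is an odd prime power. For sets of vertices $S,T$, let $e(S,T)$ be the number of adjacent pairs in $S\times T$. Following Kim, Yip, and Yoo \cite{KYY}, we say that a family of graphs of unbounded order has \emph{property $QR(\theta)$} if for some constant $c$, every member with $n$ vertices satisfies
\[
\Big|e(S,T)-\tfrac12|S||T|\Big|\le cn^\theta\sqrt{|S||T|}\qquad\text{for all }S,T.
\]
The possible exponents $\theta<1$ are those with $\theta\geq1/2$. Random graphs and Paley graphs attain $\theta=1/2$.

How large a clique does this property force? The classical answer, which goes back to Thomason \cite{Th} (see \cite[Proposition 4.8]{KYY}), is
\begin{equation}\label{eq:greedy}
\min\{\omega(G),\alpha(G)\}\ge(1-\theta-o(1))\log_2n.
\end{equation}
One picks vertices greedily until their common neighborhood has size about $n^\theta$, at which point the hypothesis stops giving information. By continuing with the Ramsey bounds of \cite{GNNW}, Kim, Yip, and Yoo obtained a better bound for the average $(\omega(G)+\alpha(G))/2$, namely $(1-o(1))\log_{2.936}n$ when $\theta=1/2$. That argument does not improve \eqref{eq:greedy} itself. Our purpose is to determine the best constant in \eqref{eq:greedy}. We measure quasi-randomness by the following parameter.

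\begin{definition}
For vertices $x,y$ of $G$, let $u(x,y)=1$ if they are adjacent, and $u(x,y)=-1$ otherwise (also when $x=y$). The \emph{signed $4$-cycle density} of $G$ is
\[
\Psi(G)=\E\,u(x_1,x_2)u(x_2,x_3)u(x_3,x_4)u(x_4,x_1),
\]
where $x_1,\dots,x_4$ are independent uniformly random vertices.
\end{definition}

We always have $\Psi(G)\ge1/n$, and a family is quasi-random in the sense of Chung, Graham, and Wilson \cite{CGW} exactly when $\Psi(G)\to0$. Our main result is the following.

\begin{theorem}\label{thm:main}
For every $g>2$ there is $c(g)>0$ such that every graph $G$ satisfies
\[
\Psi(G)\ge c(g)\,g^{-\omega(G)}.
\]
Equivalently, $\omega(G)\ge(1-o(1))\log_2(1/\Psi(G))$ as $\Psi(G)\to0$.
\end{theorem}

The statement is false for every $g<2$; see Subsection~\ref{sub:examples}. It doubles the constant in \eqref{eq:greedy}, and the resulting constant is optimal.

\begin{theorem}\label{thm:QR}
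Let $1/2\le\theta<1$. In every family with property $QR(\theta)$, the graphs $G$ with $n$ vertices satisfy
\[
\min\{\omega(G),\alpha(G)\}\ge(2-2\theta-o(1))\log_2n
\]
as $n\to\infty$. Moreover, there is a family with property $QR(\theta)$ whose members satisfy $\omega(G)=(2-2\theta)\log_2n+O(1)$.
\end{theorem}

Next we turn to graphs arising from polynomials. For $f\in\F_q[x,y]$, the graph $X_{f,q}$ has vertex set $\F_q$, and distinct $a,b$ are joined when $f(a,b)$ is a square. As in \cite{KYY}, we call $f$ \emph{admissible} if this relation is symmetric and $f$, with its factors in $\F_q[x]$ and $\F_q[y]$ removed, is not a constant times a square. For admissible $f$ of bounded degree, \cite[Corollary 1.6]{KYY} shows that the average of $\omega(X_{f,q})$ and $\alpha(X_{f,q})$ is at least $(1-o(1))\log_{3.501}q$. We reduce the base to $2$ and bound each of the two numbers.

\begin{corollary}\label{cor:poly}
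Let $d\ge1$. As $q\to\infty$, uniformly over admissible $f\in\F_q[x,y]$ of degree $d$,
\[
\min\{\omega(X_{f,q}),\alpha(X_{f,q})\}\ge(1-o(1))\log_2q.
\]
\end{corollary}

This includes Paley graphs and Paley sum graphs. The cliques of $X_{xy+1,q}$ are the \emph{Diophantine tuples} over $\F_q$. Kim, Yip, and Yoo \cite[Subsection 2.3]{KYY} asked whether there is always one of size $(1-o(1))\log_{2.936}q$. The next corollary gives a stronger affirmative answer.

\begin{corollary}\label{cor:dio}
As $q\to\infty$, there is a Diophantine tuple over $\F_q$ of size $(1-o(1))\log_2q$.
\end{corollary}

\medskip
\textbf{Notation.} We write $\omega(G)$ and $\alpha(G)$ for the clique number and the independence number, $V$ for the vertex set, and $\mu$ for the uniform probability measure on $V$ and its powers. Averages are uniform unless stated otherwise, and $\langle f,f'\rangle=\E ff'$. Put $u_x=u(x,\cdot)$ and $w=1+u$. For $a=(a_1,\dots,a_k)\in V^k$, let $N(a)$ be the common neighborhood of the $a_i$, and let
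\[
u_a=\prod_iu_{a_i},\qquad \cor(a)=\E u_a,\qquad w_a=\prod_i(1+u_{a_i}),\qquad W(a)=\prod_{i<j}w(a_i,a_j).
\]
Thus $w_a=2^k1_{N(a)}$, and $W(a)\ne0$ exactly when $a$ is a clique with $k$ vertices. For $I\subset[k]$ we write $a_I=(a_i)_{i\in I}$.

\textbf{Organization of the paper.} Section~\ref{sec:back} reviews earlier work and outlines the proof. Section~\ref{sec:prelim} sets up a minimal counterexample to Theorem~\ref{thm:main}. In Section~\ref{sec:bilinear} we show that part of its adjacency matrix is close to a bilinear form over $\F_2$. In Section~\ref{sec:cliques} we study the cliques in that part. The results stated above are proved in Section~\ref{sec:proofs}.

\section{Background and motivation}\label{sec:back}

\subsection{Cliques in pseudo-random graphs}
Consider a regular graph of density $p$ whose nontrivial eigenvalues are at most $\lambda$ in absolute value. The greedy argument finds a $K_k$ once $\lambda$ is small compared with $p^{k-1}n$. Sudakov, Szab\'o, and Vu \cite{SSV} conjectured that this is tight for fixed $k$ and $p\to0$. It is tight for $k=3$ by a construction of Alon \cite{Al}, and for $k=4$ by a recent construction of Han, Ihringer, and Van Maldeghem \cite{HIV}. For large $k$, the $K_k$-free graphs of Alon and Krivelevich \cite{AK} and of Bishnoi, Ihringer, and Pepe \cite{BIP} only reach $\lambda=p^{k/2+O(1)}n$, which leaves a factor of two in the exponent. See \cite{CFZ} for the related counting lemmas.

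Theorem~\ref{thm:main} closes this gap when $p=1/2$ and $k\to\infty$. In this range the constructions are asymptotically optimal and the greedy bound is not. We prove nothing about fixed $k$ and $p\to0$. Our proof uses compactness, so it gives no explicit value for $c(g)$.

\subsection{Paley graphs and Diophantine tuples}
Cohen \cite{Co} proved the lower bound $(1-o(1))\log_4q$ for the clique number of Paley graphs. Since these graphs are self-complementary, Ramsey bounds can be used to improve it, and \cite[Corollary 1.7]{KYY} gives $(1-o(1))\log_{2.936}q$. For infinitely many primes $q$, Graham and Ringrose \cite{GR} found cliques of order $\log q\log\log\log q$. For Diophantine tuples, Dujella and Kazalicki \cite{DK} obtained $(1-o(1))\log_4q$. In fixed characteristic $p$ this was improved by a factor $p/(p-1)$ in \cite{KYY2}, under a congruence condition on $q$.

\subsection{Two examples and an outline}\label{sub:examples}
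Let $O_k$ be the graph on the vectors of odd weight in $\F_2^k$ in which $x,y$ are adjacent when $x\cdot y=0$. This is the binary case of the construction in \cite{AK}. Here $u(x,y)=(-1)^{x\cdot y}$. A clique is an orthonormal set, so $\omega(O_k)=k$. Also $\cor(x,z)=0$ unless $x+z$ is the zero vector or the all-ones vector. Hence $\Psi(O_k)=\E\cor(x,z)^2\le2^{2-k}$.

In $O_k$, passing to the common neighborhood of a typical $s$-clique multiplies $\Psi$ by about $2^s$. If this held in every quasi-random graph, Theorem~\ref{thm:main} would follow by induction. It fails for the orthogonality graph of a symplectic form over $\F_2$, where the factor is $4^s$. That graph compensates by having large cliques with large common neighborhoods, namely its totally isotropic subspaces.

The proof shows that some compensation of this kind always occurs. If the factor is always at least $g^s$, then long products of rows of $u$ are often biased. This forces four-fold products of rows to be often nearly constant on a large set, and from such relations we build a vector space over $\F_2$. Ramsey's theorem for affine spaces then leaves three possibilities. The graph on this vector space has cliques which are affine subspaces, or it is far from linear on a suitable subset, or it resembles $O_k$ on a suitable subset. In each case we find a clique for which the factor is less than $g^s$.

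\section{Preliminaries}\label{sec:prelim}

\subsection{Basic properties of $\Psi$}
We view $u$ as the operator $(uf)(x)=\langle u_x,f\rangle$ on $L^2(\mu)$, and functions on $V$ as multiplication operators. Then $\Psi(G)=\E\cor(x,z)^2=\tr u^4$, so the operator norm of $u$ is at most $\Psi(G)^{1/4}$. H\"older's inequality for Schatten norms gives
\begin{equation}\label{eq:holder}
|\tr(f_1uf_2uf_3uf_4u)|\le\Psi(G)\qquad\text{if all }|f_i|\le1.
\end{equation}
For nonempty $U\subset V$, write $\Psi(U)=\Psi(G[U])=\mu(U)^{-4}\tr((1_Uu)^4)$. By \eqref{eq:holder} in $G[Z]$,
\begin{equation}\label{eq:mono}
\Psi(U)\le(|Z|/|U|)^4\,\Psi(Z)\qquad\text{if }U\subset Z.
\end{equation}
Replacing the factors of $W(a)$ by $1$ one at a time gives the usual counting lemma:
\begin{equation}\label{eq:count}
\E\,W(a)\prod_{i=1}^kf_i(a_i)=\prod_{i=1}^k\E f_i+O_k\big(\Psi(G)^{1/4}\big)\qquad\text{if all }|f_i|\le1.
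\end{equation}

\subsection{A minimal counterexample}\label{sub:minimal}
Suppose that Theorem~\ref{thm:main} fails for some $g>2$. Take a sequence of graphs $G$ with $\Psi(G)g^{\omega(G)}\to0$, and replace each by an induced subgraph minimizing this quantity. Write $\Psi=\Psi(G)$. Then $\Psi\to0$, and minimality gives
\begin{equation}\label{eq:min}
\Psi(U)\ge g^s\Psi\qquad\text{whenever $a$ is a clique with $s\ge0$ vertices and }\emptyset\ne U\subset N(a).
\end{equation}

This sequence is fixed until the end of the proof of Theorem~\ref{thm:main}, and we suppress its index. Limits and the symbols $O,o,\gg,\asymp$ refer to a fixed nonprincipal ultrafilter on the indices. Implied constants may depend on parameters that are fixed along the sequence, unless we say otherwise. ``Almost all'' means all but a proportion $o(1)$.

\begin{lemma}\label{lem:P}
If $|f|\le1$ and $\rho>0$, then $\mu\{z:|\langle u_z,f\rangle|\ge\rho\}\le4\Psi/\rho^4$.
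\end{lemma}

\begin{proof}
Let $M$ be the $n\times n$ matrix $(u(x,y))$, and obtain $M'$ by deleting the row and column of a vertex $x$. For a unit vector $e$ we have $(e^{\mathsf T}Me)^4\le e^{\mathsf T}M^4e$. Summing over an orthonormal eigenbasis of $M'$ gives $\tr M'^4\le\tr M^4-(M^4)_{xx}$. By \eqref{eq:min} with $s=0$,
\[
n^3\,\E_z\cor(x,z)^2=(M^4)_{xx}\le(n^4-(n-1)^4)\Psi\le4n^3\Psi.
\]
If the set $S$ in the statement is nonempty, two applications of the Cauchy--Schwarz inequality give $\rho^4\le\E_{x,z\in S}\cor(x,z)^2\le4\Psi/\mu(S)$.
\end{proof}

In particular, for fixed $s$ we have $\E w_a=1+o(1)$ for almost all $a\in V^s$.

\subsection{Tools from additive combinatorics and Ramsey theory}
The first lemma is the graph-theoretic step of the Balog--Szemer\'edi--Gowers theorem \cite{Go98}. It follows from \cite[Lemma 6.19]{TV} by joining two paths of length two.

\begin{lemma}\label{lem:BSG}
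There is an absolute constant $C$ with the following property. Let $0<\delta\le1/2$. A graph with $n$ vertices, loops allowed, and at least $\delta n^2$ adjacent ordered pairs has a set of at least $\delta^Cn$ vertices, any two of which (possibly equal) are joined by at least $\delta^Cn^3$ walks of length four.
\end{lemma}

\begin{lemma}[Ruzsa \cite{Ru}]\label{lem:Ruzsa}
If $X\subset\F_2^N$ and $|X+X|\le K|X|$, then $X$ spans a subspace of size $O_K(|X|)$.
\end{lemma}

We use Green's regularity lemma in its usual form for several functions.

\begin{lemma}[Green \cite{Gr}]\label{lem:Green}
Let $\delta>0$, $2^N\geq 1/\delta$, and $f_1,\dots,f_t:\F_2^N\to[0,K]$. There is a subspace of index between $1/\delta$ and $O_{\delta,t,K}(1)$ such that, on all but a proportion $\delta$ of its cosets, all nontrivial Fourier coefficients of the restrictions of the $f_i$ have absolute value at most $\delta$.
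\end{lemma}

\begin{lemma}[Graham--Leeb--Rothschild \cite{GLR}]\label{lem:GLR}
For all $j,d,r$ and all sufficiently large $D$, every $r$-coloring of the $j$-dimensional affine subspaces of $\F_2^D$ is constant on those contained in some $d$-dimensional affine subspace.
\end{lemma}

\section{Bilinear structure in a minimal counterexample}\label{sec:bilinear}

The goal of this section is the following proposition. We write $\widehat H$ for the group of characters $H\to\{\pm1\}$ of an $\F_2$-vector space $H$.

\begin{proposition}\label{prop:block}
For every $\eps>0$ there are sets $B,Y\subset V$ with $\mu(B),\mu(Y)\gg1$, an $\F_2$-vector space $H$ with $|H|=O(1/\Psi)$, a map $\pi:B\to H$, and a map $y\mapsto\hat y$ from $Y$ to $\widehat H$, such that
\[
u(b,y)=\hat y(\pi b)
\]
for all but a proportion $\eps$ of the entries in each row and in each column of $B\times Y$.
\end{proposition}

\subsection{Long products of rows}
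We first bound the effect of passing to one neighborhood. The estimates are of the kind used in \cite{CGW,CFZ,Sah}.

\begin{lemma}\label{lem:step}
Let $U\subset V$ with $\mu(U)\gg1$. Take all averages, traces and correlations in $G[U]$, and put $\tau=\E|\cor(x,z)|^3$. Then
\[
\E_b\tr((w_bu)^4)\le\big(\sqrt{\Psi(U)}+2\sqrt\tau\big)^2+o(\Psi).
\]
\end{lemma}

\begin{proof}
Note that $\Psi(U)=O(\Psi)$ and $\E\cor(x_1,\dots,x_j)^2=\E\cor(x,z)^j$. Expand $w_b=1+u_b$ in the four positions of the trace. The term without $u_b$ equals $\Psi(U)$. We sort the other terms by the positions in which $u_b$ occurs.

\emph{One position.} Each term is $\E_x\cor(x)\E_z\cor(x,z)^2$. The inner average is at most $\Psi(U)^{1/2}$. For each $\delta>0$, Lemma~\ref{lem:P} shows that $|\cor(x)|\le\delta$ outside a set of measure $O(\Psi)$. So these terms are $o(\Psi)$.

\emph{Two consecutive positions.} Each term is $\E\,u(x,y)\cor(x,y)u^3(x,y)$, where $u^3(x,y)$ is the kernel of the operator $u^3$. This is at most $(\Psi(U)\tr u^6)^{1/2}=o(\Psi)$.

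\emph{Two opposite positions.} Each of the two terms is $\E\cor(x,z)^3\le\tau$.

\emph{Three positions.} Each of the four terms is $\E\cor(x,z)Q(x,z)$, where $Q(x,z)=\langle u_xu_z,u(u_xu_z)\rangle$. We have
\[
\E Q^2=\E\,u(b,y)u(b',y')\cor(b,y,b',y')^2\le\E\cor(x,z)^4\le\tau,
\]
so each term is at most $\sqrt{\Psi(U)\tau}$.

\emph{Four positions.} The term is $\E\,u(b,x)u(b,z)\cor(b,x,z)^2\le\tau$.

The total is at most $\Psi(U)+4\sqrt{\Psi(U)\tau}+3\tau+o(\Psi)$.
\end{proof}

\begin{lemma}\label{lem:long}
There are arbitrarily large $\ell$ such that $\Pr(|\cor(x_1,\dots,x_\ell)|\ge1/30)\gg\Psi$.
\end{lemma}

\begin{proof}
Suppose that this probability is $o(\Psi)$ for every $\ell\ge\ell_0$. For $a\in V^s$, let $\cor_a(x,z)$ be the average of $u_xu_z$ over $N(a)$. Put
\begin{align*}
\psi_s&=\lim\Psi^{-1}\E\,W(a)\tr((w_au)^4),\\
T_s&=\lim\Psi^{-1}\E\,W(a)w_a(x)w_a(z)\,1\{\E w_a\geq 1/2,\ |\cor_a(x,z)|>1/25\}.
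\end{align*}
For each $a$, the trace and the average over $x,z$ are $O(\Psi)$, by \eqref{eq:holder} and Lemma~\ref{lem:P}. We may therefore restrict both averages to the $a$ with $\E w_a=1+o(1)$. Then \eqref{eq:min} and \eqref{eq:count} give $\psi_s\ge g^s$. Apply Lemma~\ref{lem:step} to $U=N(a)$, and split $\tau$ according to whether $|\cor_a(x,z)|>1/25$. Minkowski's inequality gives
\begin{equation}\label{eq:rec}
\sqrt{\psi_{s+1}}\le\sqrt{\psi_s}+2\sqrt{\psi_s/25+T_s}\le\tfrac75\sqrt{\psi_s}+2\sqrt{T_s}.
\end{equation}

We now bound $T_s$. We have $\cor_a(x,z)=(1+o(1))\sum_{I\subset[s]}\cor(x,z,a_I)$. For fixed $\delta>0$, the probability that two of the summands exceed $\delta$ in absolute value is $O(\Psi^2)$. Indeed, some $a_i$ occurs in only one of the two, and we apply Lemma~\ref{lem:P} to $z$ in the other and then to $a_i$. So we may assume that $|\cor(x,z,a_I)|\ge1/30$ for some $I$.

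The sets $I$ with $|I|\ge\ell_0$ contribute nothing to $T_s$, by assumption. Let $|I|<\ell_0$. Given $x$ and $a_I$, the vertex $z$ lies in a set of measure at most $4\cdot30^4\Psi$. By \eqref{eq:count}, averaging over the remaining $a_i$ produces the factor $(\E w_{a_I}w_xw_z)^{s-|I|}+o(1)$. Since $w_z\le2$, this is at most $2^s+o(1)$ for almost all $(x,a_I)$ and all $z$.

Hence $T_s\le C(s+1)^{\ell_0}2^s$, with $C$ independent of $s$. As $7/5<\sqrt2$, inequality \eqref{eq:rec} bounds $\psi_s$ by a polynomial in $s$ times $2^s$. This contradicts $\psi_s\ge g^s$.
\end{proof}

\subsection{Nearly constant products of four rows}
For a probability measure $\nu$ on $V$ and $\phi:V\to\{\pm1\}$, put $|\phi|_\nu=\nu\{\phi=-1\}$. Then $|\phi\phi'|_\nu$ is a distance between $\phi$ and $\phi'$ which is invariant under multiplication.

\begin{lemma}\label{lem:quad}
For every $\eta>0$ there is a probability measure $\nu\le60\mu$ such that
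\[
\Pr\big(|u_{b_1}u_{b_2}u_{b_3}u_{b_4}|_\nu\le\eta\big)\gg\Psi.
\]
\end{lemma}

\begin{proof}
In this proof $A,A',A_i$ denote elements of $V^2$. Let $C(A)=\{A':\langle u_A,u_{A'}\rangle\ge1/7200\}$. This set has measure $O(\Psi)$ by Lemma~\ref{lem:P}. We call $(h_A)_{A\in V^2}$ a \emph{smoothing} if, for some constant $c>0$, each $h_A$ is either zero or the average of $u_{A'}$ over a set $D(A)\subset C(A)$ of measure at least $c\Psi$.

\begin{claim}
Let $\rho\ge1/60$ and $\gamma>0$. Let $f$ be a random function with $|f|\le1$, independent of $A$. If $\Pr(\langle f,u_A\rangle\ge\rho)\gg\Psi$, then some smoothing satisfies $\Pr(\langle f,h_A\rangle\ge\rho-\gamma)\gg\Psi$.
\end{claim}

To prove the claim, let $S_f=\{A:\langle f,u_A\rangle\ge\rho\}$. We always have $\mu(S_f)=O(\Psi)$, so $\mu(S_f)\gg\Psi$ with probability $\gg1$. The average of $\langle u_A,u_{A'}\rangle$ over $S_f^2$ is at least $\rho^2\ge1/3600$. It follows that there is a constant $c_1>0$ such that the pairs $(f,A)$ with
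\[
\mu(S_f\cap C(A))\ge c_1\max\{\Psi,\mu(C(A))\}
\]
have probability $\gg\Psi$.

Fix such a pair. Choose independent random vertices $y_1,\dots,y_T$, and partition $C(A)$ according to the pattern $(u_{A'}(y_j))_{j\le T}$. The average of $fu_{A'}$ over the $y_j$ is constant on each part, and its expected distance from $\langle f,u_{A'}\rangle$ is at most $T^{-1/2}$. Thus $\langle f,u_{A'}\rangle$ differs from its mean over the part containing $A'$ by at most $2T^{-1/2}$ on average. Take $T$ large in terms of $c_1$ and $\gamma$. With probability at least $1/2$, the parts with mean at least $\rho-\gamma$ cover half of $S_f\cap C(A)$, and then one of them has measure at least $2^{-T-1}c_1\Psi$. By averaging, one choice of the $y_j$ and of the pattern works for a set of pairs $(f,A)$ of probability $\gg\Psi$. Let $D(A)$ be the part with this pattern, and put $h_A=0$ if its measure is less than $2^{-T-1}c_1\Psi$. This proves the claim.

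Now choose $t$ with $60^{-1/t}\ge1-\eta/2$. Fixing all but $2t+1$ of the variables in Lemma~\ref{lem:long}, we find $f:V\to\{\pm1\}$ with
\[
\Pr\big(\langle f,u_{A_1}\cdots u_{A_t}u_x\rangle\ge1/30\big)\gg\Psi.
\]
Apply the claim to $A_1,\dots,A_t$ in turn with $\gamma=1/(60t)$, taking the product of all the other factors as the random function. We obtain smoothings $h^1,\dots,h^t$ with
\[
\Pr\big(\langle f,h^1_{A_1}\cdots h^t_{A_t}u_x\rangle\ge1/60\big)\gg\Psi.
\]
By Lemma~\ref{lem:P} in the variable $x$, a proportion $\gg1$ of the tuples $(A_1,\dots,A_t)$ satisfy $\E\prod_{j\le t}|h^j_{A_j}|\ge1/60$. For each such tuple there is an $i$ with
\[
\E\prod_{j\le i}|h^j_{A_j}|\ge(1-\eta/2)\,\E\prod_{j<i}|h^j_{A_j}|.
\]
Fix $i$ and $A_1,\dots,A_{i-1}$ occurring in this way with a proportion $\gg1$ of the $A_i$. Let $\nu$ have density proportional to $\prod_{j<i}|h^j_{A_j}|$. Then $\nu\le60\mu$, and $\int|h^i_A|\,d\nu\ge1-\eta/2$ for a proportion $\gg1$ of the $A$.

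For these $A$, the average of $|u_{A'}u_{A''}|_\nu$ over $A',A''\in D(A)$ equals $\frac12\big(1-\int(h^i_A)^2d\nu\big)\le\eta/2$. So the triples $(A,A',A'')$ with $A'\in C(A)$ and $|u_{A'}u_{A''}|_\nu\le\eta$ have measure $\gg\Psi^2$. Given $A'$, the possible $A$ lie in $C(A')$, which has measure $O(\Psi)$. The lemma follows.
\end{proof}

\subsection{Constructing the vector space}
The implied constant in Lemma~\ref{lem:quad} may be far smaller than $\eta$, so we cannot let the errors accumulate over many multiplications. We avoid this by creating a gap in the set of distances. Step 1 below adapts a random selection argument of Gowers \cite{Go01}, and Step 2 uses a counting argument from \cite{Tao}. Step 3 is an argument of Sanders \cite{San}, and Step 4 is the self-correction method of Blum, Luby, and Rubinfeld \cite{BLR}.

\begin{proof}[Proof of Proposition~\ref{prop:block}]
Let $L\ge40$ be an absolute constant, to be chosen in Step 2. Let $r$ be sufficiently small in terms of $\eps$, put $\eta=r/(4L)$, and take $\nu$ from Lemma~\ref{lem:quad}. All distances refer to $\nu$. By Lemma~\ref{lem:P} there is an absolute constant $K$ such that
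\begin{equation}\label{eq:ball}
\mu\{b:|\phi u_b|_\nu\le1/4\}\le K\Psi\qquad\text{for every }\phi:V\to\{\pm1\}.
\end{equation}

\emph{Step 1: making intermediate distances rare.}
Let $M$ be a large fixed integer. Choose $y_1,\dots,y_M$ independently from $\nu$, and let $B_0=N(y_1,\dots,y_M)$. With probability $1-o(1)$ we have $\mu(B_0)=2^{-M}+o(1)$, and we condition on this. Let $\Pr_0$ refer to independent uniform elements of $B_0$, and put $\Psi_0=2^M\Psi$.

Consider the tuples $b\in V^j$ with $|u_b|_\nu\le1/4$. By Lemma~\ref{lem:P}, outside a set of measure $o(\Psi)$, every nonempty proper subproduct of $u_b$ has $\nu$-mean $o(1)$. Such a tuple lies in $B_0^j$ with probability $2^{-(j-1)M}(1-|u_b|_\nu)^M+o(1)$. Therefore the random variables
\[
X_1=\Psi_0^{-1}\Pr\nolimits_0\big(|u_{b_1}\cdots u_{b_4}|_\nu\le\eta\big),\qquad
X_2=\Psi_0^{-1}\Pr\nolimits_0\big(r\le|u_{b_1}\cdots u_{b_{64}}|_\nu\le1/4\big)
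\]
satisfy $X_1\le2K$, $\E X_1\ge c(1-\eta)^M$ and $\E X_2\le2K(1-r)^M$, with $c>0$ independent of $M$. So $X_1\ge c(1-\eta)^M/2$ with probability at least $c(1-\eta)^M/(4K)$, and some outcome in this event has $X_2\le8K^2c^{-1}(1-r)^M(1-\eta)^{-M}$. Put $\delta=e^{-2\eta M}$. For large $M$ we have found $B_0$ such that
\begin{equation}\label{eq:X}
X_1\ge\delta,\qquad X_2\le\delta^L,\qquad\Pr\nolimits_0(|\phi u_b|_\nu\le1/4)\le\Psi_0/\delta\quad\text{for every }\phi.
\end{equation}

\emph{Step 2: removing intermediate distances.}
In this step $C$ denotes an absolute constant which does not depend on $L$ and may change from line to line. Join $b,b'\in B_0$ if
\[
\Pr\nolimits_0\big(|u_bu_{b'}u_{b_1}u_{b_2}|_\nu\le\eta\big)\ge\delta\Psi_0/2.
\]
By \eqref{eq:X} this graph has density at least $\delta^2/2$. Let $B_1$ be the set given by Lemma~\ref{lem:BSG}. For $b,b'\in B_1$, choose a walk of length four between them, and for each of its edges choose a pair $(b_1,b_2)$ as above. These configurations have probability at least $\delta^C\Psi_0^4$. Once the four pairs are given, the three inner vertices of the walk lie successively in sets of probability at most $\Psi_0/\delta$. Hence
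\begin{equation}\label{eq:pop2}
\Pr\nolimits_0\big(|u_bu_{b'}u_{b_1}\cdots u_{b_8}|_\nu\le4\eta\big)\ge\delta^C\Psi_0\qquad(b,b'\in B_1).
\end{equation}
It follows that the products $u_bu_{b'}$ with $b,b'\in B_1$ can be partitioned into at most $\delta^{-C}/\Psi_0$ sets of diameter at most $16\eta$. By averaging, there are $b_0\in B_1$ and $B_2\subset B_1$ with $|B_2|\ge|B_1|/2$ such that every element of
\[
\Phi=\{u_bu_{b_0}:b\in B_2\}
\]
is within $16\eta$ of $u_pu_{p'}$ for a set of $(p,p')\in B_1^2$ of probability at least $\delta^C\Psi_0$.

Let $\Phi^j$ be the set of $j$-fold products, so that $\Phi^2\subset\Phi^4\subset\Phi^8$. Given $\phi=\phi_1\cdots\phi_8\in\Phi^8$, choose such a pair $(p_i,p_i')$ for each $\phi_i$. Then, with indices modulo $8$, approximate each $u_{p_i'}u_{p_{i+1}}$ by a product of eight rows as in \eqref{eq:pop2}. These configurations have probability at least $\delta^C\Psi_0^{16}$. Once $p_1$ and the $64$ rows are given, the other fifteen vertices $p_1',p_2,\dots,p_8'$ lie successively in sets of probability at most $\Psi_0/\delta$. Since $160\eta\le r$, we get
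\begin{equation}\label{eq:pop8}
\Pr\nolimits_0\big(|\phi\,u_{b_1}\cdots u_{b_{64}}|_\nu\le r\big)\ge\delta^C\Psi_0\qquad(\phi\in\Phi^8).
\end{equation}
Choose $L$ larger than this last $C$. Comparing with the bound for $X_2$, we see that
\begin{equation}\label{eq:gap}
\text{no }\phi\in\Phi^8\text{ satisfies }2r\le|\phi|_\nu\le1/5.
\end{equation}

\emph{Step 3: an almost invariant set.}
For the rest of the proof, the constants in $O(r)$ and $O(\sqrt r)$ are absolute. By \eqref{eq:gap}, being at distance less than $2r$ is an equivalence relation on $\Phi$ and on $\Phi^4$. Multiplication induces an operation, written $+$, on pairs of classes of $\Phi$ and on pairs of classes meeting $\Phi^2$. It is cancellative. The identities of $\F_2$-vector spaces used below hold for it, because the two sides have representatives at distance $O(r)$.

By \eqref{eq:pop8} there are $O(1/\Psi)$ classes. Using \eqref{eq:ball}, we can choose a set $\cA$ of classes of $\Phi$ with $|\cA|\asymp1/\Psi$, each coming from a subset of $B_2$ of measure $\gg\Psi$. Let $K_1$ be a constant with $|\cA+\cA|\le K_1|\cA|$, and put
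\[
F(t)=\min\{|\cA'+\cA|:\cA'\subset\cA,\ |\cA'|\ge t|\cA|\}\qquad(0<t\le1).
\]
Since $|\cA|\le F(t)\le K_1|\cA|$, iterating $t\mapsto t^2/(2K_1)$ gives $t\gg1$ with $F(t^2/(2K_1))\ge(1-r)F(t)$. Let $\cA'$ attain $F(t)$, and let $D=\cA'+\cA$.

For at least half of the pairs in $\cA'\times\cA'$, the sum $s$ has at least $t^2|\cA|/(2K_1)$ representations as a sum of two elements of $\cA'$. If $\cA'_s$ is the set of summands in these representations, then $\cA'_s+\cA\subset D\cap(D+s)$. So there are $a_0\in\cA'$ and $\cA''\subset\cA'$ with $|\cA''|\gg1/\Psi$ such that
\[
|D\cap(D+s)|\ge(1-r)|D|\qquad\text{for all }s\in\cA''+a_0.
\]

\emph{Step 4: correcting the errors.}
Choose a representative $\phi_d$ of each class $d$. Let $Y_0$ be the set of $y$ such that $\phi_d(y)\phi_{d'}(y)=\phi_{d+d'}(y)$ for all but a proportion $\sqrt r$ of the pairs $(d,d')\in D^2$. Then $\nu(Y_0)=1-O(\sqrt r)$.

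Let $y\in Y_0$, and let $s\in\cA+\cA$ satisfy $|D\cap(D+s)|\ge(1-2r)|D|$. For all but a proportion $O(\sqrt r)$ of the pairs $(d,d')$,
\[
\phi_d(y)\phi_{d'}(y)=\phi_{d+d'}(y)=\phi_{d+s}(y)\phi_{d'+s}(y).
\]
Hence $\phi_d(y)\phi_{d+s}(y)$ takes a single value $\chi_s(y)$ for all but a proportion $O(\sqrt r)$ of the $d\in D$. Averaging over $d$ shows that $\chi_s$ and $\phi_s$ differ on a subset of $Y_0$ of $\nu$-measure $O(\sqrt r)$. For $a,a'\in\cA''$, this construction applies to $s=a+a_0$, to $s'=a'+a_0$, and to $s+s'=a+a'$. For each $y\in Y_0$, evaluating at $d$, $d+s$, $d+s+s'$ for a typical $d$ gives
\begin{equation}\label{eq:hom}
\chi_{a+a_0}(y)\chi_{a'+a_0}(y)=\chi_{a+a'}(y).
\end{equation}

Let $B_3$ be the set of $b\in B_2$ whose class $a$ lies in $\cA''$, so that $\mu(B_3)\gg1$. Fix $b_1\in B_2$ with class $a_0$, and put $\pi b=u_{b_1}\chi_{a+a_0}\in\{\pm1\}^{Y_0}$. Then $\pi b$ agrees with $u_b$ outside a set of $\nu$-measure $O(\sqrt r)$. By \eqref{eq:ball}, the set $\pi(B_3)$ has $\gg1/\Psi$ elements. By \eqref{eq:hom}, it has $O(1/\Psi)$ pairwise products. Lemma~\ref{lem:Ruzsa} shows that the group $H$ it generates has order $O(1/\Psi)$. Let $\hat y\in\widehat H$ be evaluation at $y$.

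Finally, let $Y$ consist of the $y\in Y_0$ with $u(b,y)\ne\hat y(\pi b)$ for at most a proportion $r^{1/4}$ of the $b\in B_3$. Then $\nu(Y)\ge1/2$, so $\mu(Y)\ge1/120$. Let $B$ consist of the $b\in B_3$ for which the proportion of errors on $Y$ is at most $2r^{1/4}$. Then $|B|\ge|B_3|/2$, and every row and column of $B\times Y$ has a proportion of errors at most $2r^{1/4}\le\eps$.
\end{proof}

\section{Cliques in the bilinear part}\label{sec:cliques}

Let $\operatorname{ent}$ be the binary entropy function. Fix $\eps<1/12$ so small that
\[
g_0:=g^{1-6\eps}\,2^{-4\operatorname{ent}(6\eps)}>2,
\]
and apply Proposition~\ref{prop:block}. We write $H$ additively. By Lemma~\ref{lem:P}, the fibers of $\pi$ and of $y\mapsto\hat y$ have measure $O(\Psi)$. In particular $|H|\asymp1/\Psi$, and for uniform $b\in B$ the law of $\pi b$ has bounded density on $H$. For $\beta\in H$, let $e_\beta(y)=\hat y(\beta)$ on $Y$ and $e_\beta=0$ elsewhere. Orthogonality of characters gives
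\begin{equation}\label{eq:parseval}
\E_\beta\langle f,e_\beta\rangle^2=O(\Psi)\qquad\text{if }|f|\le1.
\end{equation}

A \emph{$d$-cube} is a family $(b_v)_{v\in\F_2^d}$ in $B$ such that $v\mapsto\pi b_v$ is affine. By repeated use of the Cauchy--Schwarz inequality, there are at least $|B|^{2^d}|H|^{d+1-2^d}$ of them. The fibers of $\pi$ have size $O(|B|/|H|)$. Hence the restriction of a uniformly random cube to an affine subspace has bounded density among the cubes of that dimension. Likewise, its restriction to $k$ affinely independent points has bounded density in $B^k$.

\subsection{The common neighborhood of a clique}
For $a\in B^k$ and $I\subset[k]$, put
\[
\pi_I=\sum_{i\in I}\pi a_i,\qquad a^\perp=\{h\in\widehat H:h(\pi a_i)=1\text{ for all }i\},\qquad Z(a)=\{y\in Y:\hat y\in a^\perp\}.
\]

\begin{lemma}\label{lem:Z}
\textup{(1)} For fixed $k$, almost all cliques $a\in B^k$ satisfy $\mu(Z(a))=2^{-k}\mu(Y)+o(1)$ and $\Psi(Z(a))\ge g_0^k\Psi/16$.

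\textup{(2)} There is $d_0$ such that almost no $d_0$-cube is a clique.
\end{lemma}

\begin{proof}
Suppose that each vertex of a $k$-clique has at most $3\eps|Z|$ non-neighbors in a nonempty set $Z$. Half of the vertices of $Z$ miss at most $6\eps k$ vertices of the clique, so at least $2^{-1-\operatorname{ent}(6\eps)k}|Z|$ of these miss the same ones. By \eqref{eq:min} and \eqref{eq:mono}, we get $\Psi(Z)\ge g_0^k\Psi/16$.

We have $2^k1_{Z(a)}=\sum_Ie_{\pi_I}$, so \eqref{eq:parseval} gives the stated measure of $Z(a)$ for almost all $a\in B^k$. Now apply \eqref{eq:parseval} to the indicator of the set of errors in row $a_i$. For almost all $a$, the conditions $\hat y(\pi a_l)=1$ with $l\ne i$ cut this set down to measure at most $2^{1-k}\eps\mu(Y)+o(1)$. So each $a_i$ has at most $3\eps|Z(a)|$ non-neighbors in $Z(a)$. Cliques form a proportion $\gg1$ of $B^k$ by \eqref{eq:count}, and (1) follows.

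For a $d$-cube, the set $Z=Z(a)$ is the same for all affine bases $a$ of the cube, and each vertex belongs to an affine basis. If a proportion $\gg1$ of the $d$-cubes are cliques, the preceding paragraphs give
\[
g_0^{2^d}/16\le\Psi(Z)/\Psi\le\mu(Z)^{-4}=16^{d+1}\mu(Y)^{-4}+o(1).
\]
This is false for large $d$.
\end{proof}

For $\beta\in H$, define a measure $m_\beta$ on $\widehat H$ by
\[
m_\beta(h)=\Psi^{-1}\,\E_{x,z\in V}\,\langle u_xu_z,e_\beta\rangle^2\,1\{x,z\in Y,\ \hat x\hat z=h\}.
\]
By \eqref{eq:holder}, \eqref{eq:parseval} and the bound on the fibers,
\begin{equation}\label{eq:m}
m_\beta(\widehat H)\le1,\qquad\max_h\E_\beta m_\beta(h)=O(\Psi).
\end{equation}
For $a\in B^k$, put
\[
S(a)=\sum_{I\subset[k]}m_{\pi_I}(a^\perp).
\]
Fix $g_1$ with $1<g_1<g_0/2$.

\begin{proposition}\label{prop:S}
For every sufficiently large $k$, almost all cliques $a\in B^k$ satisfy $S(a)\ge g_1^k$.
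\end{proposition}

\begin{proof}
Let $\Lambda(\alpha_1,\dots,\alpha_4)=\tr(e_{\alpha_1}ue_{\alpha_2}ue_{\alpha_3}ue_{\alpha_4}u)$. This function is invariant under cyclic shifts, $|\Lambda|\le\Psi$, and
\begin{equation}\label{eq:expand}
\big(2^k\mu(Z(a))\big)^4\Psi(Z(a))=\sum_{I_1,\dots,I_4\subset[k]}\Lambda(\pi_{I_1},\dots,\pi_{I_4}).
\end{equation}
To each term attach the subspace $\mathcal C\subset\F_2^4$ spanned by the vectors $(1_{I_1}(i),\dots,1_{I_4}(i))$, $i\in[k]$. The law of $(\pi_{I_1},\dots,\pi_{I_4})$ has bounded density on $\mathcal C\otimes H$.

Suppose that $1100\in\mathcal C$. We can write
\[
\Lambda(\alpha_1+\beta,\alpha_2+\beta,\alpha_3,\alpha_4)=\E_{x,z}Q(x,z)\,(\hat x\hat z)(\beta),
\]
where $Q$ is supported on $Y^2$ and $|Q(x,z)|\le|(ue_{\alpha_3}ue_{\alpha_4}u)(z,x)|$. Thus $\E Q^2\le\|u\|^2\Psi\le\Psi^{3/2}$. By orthogonality and the Cauchy--Schwarz inequality, the mean square over $\beta$ is
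\[
\sum_h\big(\E\,Q\,1\{\hat x\hat z=h\}\big)^2=O(\Psi)\,\E Q^2=o(\Psi^2).
\]
So the term is $o(\Psi)$ for almost all $a$. The same proof, with $\hat x$ in place of $\hat x\hat z$, applies if $1000\in\mathcal C$. It also applies to the cyclic shifts of these two words.

If $\mathcal C$ contains none of these eight words, then $\dim\mathcal C\le1$, or $\mathcal C$ is one of
\[
\{0,1010,0101,1111\},\qquad\{0,1010,0111,1101\},\qquad\{0,0101,1011,1110\}.
\]
There are at most $16\cdot2^k$ terms with $\dim\mathcal C\le1$. The three listed subspaces correspond to the quadruples $(J,I,J,I)$, the quadruples $(J,I,J\triangle I,I)$, and a cyclic shift of the latter, with $I,J$ distinct and nonempty. Allowing all $I,J$ changes the sum by at most $9\cdot2^k\Psi$. For fixed $I$, with $\beta=\pi_I$, the sum of these three kinds of terms over $J$ is
\[
\E_{x,z}\,\langle u_xu_z,e_\beta\rangle^2\,(1+2e_\beta(z))\sum_Je_{\pi_J}(x)e_{\pi_J}(z)\le3\cdot2^k\Psi\,m_\beta(a^\perp).
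\]
So \eqref{eq:expand} is at most $2^k\Psi(25+3S(a))+o(\Psi)$ for almost all $a$. By Lemma~\ref{lem:Z}(1), almost all cliques satisfy $25+3S(a)\ge\mu(Y)^4(g_0/2)^k/16-o(1)$.
\end{proof}

It remains to find cliques with small $S(a)$. The only information about the measures $m_\beta$ that we shall use is \eqref{eq:m}.

\subsection{Fourier expansion of the rows of $G[B]$}
We now pass to the ultraproduct. The sets $B^k$, $H$, and the sets of cubes become probability spaces under their Loeb measures; see \cite{ES}. An object is \emph{internal} if it is the ultralimit of a sequence of finite objects. We use two standard facts: Fubini's theorem holds, and every bounded measurable function agrees almost everywhere with an internal one.

Let $\cB$ be the Loeb $\sigma$-algebra of $B$. Note that $\cB\otimes\cB$ is smaller than the Loeb $\sigma$-algebra of $B^2$. Indeed, $\E[u\mid\cB\otimes\cB]=0$, because $\|u\|=o(1)$.

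Characters of $H$ are now understood to be internal, and we abbreviate $\gamma(\pi b)$ to $\gamma(b)$. The \emph{spectrum} of $f\in L^2(B)$ is the set of $\gamma$ with $\E f\gamma\ne0$. Since $\pi b$ has bounded density, $\sum_\gamma(\E f\gamma)^2=O(\E f^2)$. Hence the union of the spectra of a separable subspace of $L^2(B)$ is countable.

Proposition~\ref{prop:S} and \eqref{eq:count} show that, for all large $k$,
\begin{equation}\label{eq:lower}
\E\,W(a)S(a)\ge g_1^k\quad\text{whenever $a_1,\dots,a_k\in B$ are independent with bounded densities.}
\end{equation}
Also, for bounded measurable functions $F$ on $H$ and $f_1,\dots,f_s$ on $B$,
\begin{equation}\label{eq:generic}
\E_\beta\E_{a\in B^s}F(\beta)W(a)m_\beta(a^\perp)\prod_if_i(a_i)=2^{-s}\,\E_\beta F(\beta)m_\beta(\widehat H)\prod_i\E f_i.
\end{equation}
To see this, take the functions to be internal and work in the finite graphs. By \eqref{eq:count}, the left side is $\E_\beta F(\beta)\sum_hm_\beta(h)\prod_i\E[f_i(1+h)/2]+o(1)$. For each $\delta>0$, only $O(1)$ characters $h$ have $|\E f_ih|>\delta$, and they are negligible by \eqref{eq:m}.

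\begin{lemma}\label{lem:decomp}
There are a countably generated $\sigma$-algebra $\cT\subset\cB$, internal maps $b\mapsto\gamma_{j,b}\in\widehat H$, and $\cB\otimes\cT$-measurable functions $E_j$, for $j\ge1$, with the following properties. Put $u_j(b,c)=E_j(b,c)\gamma_{j,b}(c)$.
\begin{enumerate}
\item We have $\sum_{j\ge1}E_j^2\le1$. The series $u^*=\sum_{j\ge1}u_j$ converges in $L^2(B^2)$, and $u^*$ is a conditional expectation of $u$. In particular, $|u^*|\le1$, and $u=u^*$ almost everywhere on $\{|u^*|=1\}$.
\item For every bounded measurable $f$ on $B$, the function $(u-u^*)(b,\cdot)f$ has empty spectrum for almost every $b$.
\item Put $E_0=1$ and $\gamma_{0,b}=1$. If $0\le j<j'$ and $\gamma$ is a character, then $E_{j'}(b,\cdot)=0$ for almost every $b$ with $\gamma_{j,b}\gamma_{j',b}=\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u^*$ be the conditional expectation of $u$ on the $\sigma$-algebra generated by $\cB\otimes\cB$ and all functions $(b,c)\mapsto\gamma_b(c)$ with $b\mapsto\gamma_b$ internal. For (2), take internal versions of $u-u^*$ and $f$, and let $\gamma_b$ maximize $|\E_c(u-u^*)(b,c)f(c)\gamma(c)|$ over $\gamma$. Since $u-u^*$ is orthogonal to $\sigma(b)f(c)\gamma_b(c)$ for every measurable sign $\sigma(b)$, the maximum vanishes almost everywhere.

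The function $u^*$ is measurable with respect to countably many generators. We may take these to be $\cT\otimes\cT$, with $\cT$ countably generated, together with a countable group of internal maps $\gamma_0=1,\gamma_1,\dots$. Let $\Gamma$ be a countable group of characters containing every value that some $\gamma_j$ takes with positive probability. By enlarging $\Gamma$ and $\cT$ alternately, countably many times, we arrange that $\Gamma$ contains the spectra of $L^2(\cT)$ and that its members are $\cT$-measurable. Then $\E[\gamma\mid\cT]=0$ for $\gamma\notin\Gamma$.

Let $\mathcal H_j\subset L^2(B^2)$ consist of the functions $E(b,c)\gamma_{j,b}(c)$, where $E$ is $\cB\otimes\cT$-measurable and vanishes whenever $\gamma_{j,b}\in\gamma_{i,b}\Gamma$ for some $i<j$. These spaces are mutually orthogonal, even conditionally on $\cB\otimes\cT$, and their closed sum contains $u^*$. The component of $u^*$ in $\mathcal H_0$ is $\E[u\mid\cB\otimes\cT]=0$. Let $u_j$ be its component in $\mathcal H_j$ for $j\ge1$. Then $\sum_{j\geq1} E_j^2=\E[(u^*)^2\mid\cB\otimes\cT]\le1$, and we modify the $E_j$ on a null set so that this holds everywhere. Property (3) follows from the choice of $\Gamma$.
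\end{proof}

For $b\in B$ and $c=(c_1,\dots,c_t)\in B^t$ with $t\ge2$, put
\[
\Theta(b;c)=\sum_{j\ge1}\prod_{l=1}^tu_j(b,c_l).
\]
By Lemma~\ref{lem:decomp}(1), the series converges absolutely and $|\Theta|\le1$.

\begin{lemma}\label{lem:key}
Let $a_1,\dots,a_k\in B$ be independent with bounded densities. Let $A\subset I\subset[k]$ with $|A|\ge2$, and put $R=[k]\setminus A$. Then
\[
\E\,W(a)m_{\pi_I}(a^\perp)\le2^{\binom{|A|}2}\,\E\,W(a_R)\,m_{\pi_I}(a_R^\perp)\prod_{i\in R}\big(1+\Theta(a_i;a_A)\big).
\]
\end{lemma}

\begin{proof}
We have $W(a_A)\le2^{\binom{|A|}2}$ and $a^\perp\subset a_R^\perp$. So it suffices to show that
\begin{equation}\label{eq:cross}
\E\,W(a_R)\,m_{\pi_I}(a_R^\perp)\prod_{i\in R,\ l\in A}w(a_i,a_l)
\end{equation}
equals the expectation on the right. For fixed $a_R$, the integral over $a_A$ has the form $\int F(\pi_A)\prod_{l\in A}g_l(a_l)$, with $F$ and $g_l$ bounded. By Fourier expansion on $H$, such an integral vanishes if two of the $g_l$ have disjoint spectra. By Lemma~\ref{lem:decomp}(2) and Fubini's theorem, we may therefore replace the factors $w(a_i,a_l)$ in \eqref{eq:cross}, one at a time, by $1+u^*(a_i,a_l)$.

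Put $u_0=1$. With arbitrarily small error, we can now replace these factors one at a time by long partial sums of $\sum_{j\ge0}u_j(a_i,a_l)$. Expanding gives terms indexed by arrays $(j_{il})$. In such a term, $g_l$ is the product of the density of $a_l$, a bounded $\cT$-measurable function, and the character $\prod_{i\in R}\gamma_{j_{il},a_i}$. Its spectrum thus lies in the translate of a fixed countable set by this character.

Suppose that $j_{il}\ne j_{il'}$ for some $i,l,l'$. If the spectra of $g_l$ and $g_{l'}$ meet, then $\gamma_{j_{il},a_i}\gamma_{j_{il'},a_i}$ lies in a countable set determined by $a_{R\setminus\{i\}}$. By Lemma~\ref{lem:decomp}(3), one of $g_l,g_{l'}$ is zero for almost every such $a_i$. So the term vanishes. In the remaining terms $j_{il}$ depends only on $i$, and their sum converges boundedly to the required product.
\end{proof}

\subsection{Coherent triples}
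Put $\kappa(b;c,c')=\max_{j\ge1}|E_j(b,c)E_j(b,c')|$. We call a triple in $B$ \emph{coherent} if $\kappa=1$ for each of the three choices of the distinguished vertex $b$.

\begin{lemma}\label{lem:coherent}
There is $L$ such that almost every element of $B^L$ contains a coherent triple.
\end{lemma}

\begin{proof}
Choose $L\geq3$ with $2^{2/L}<\sqrt{g_1}$, and suppose that the conclusion fails. Then there are $\vartheta<1$, a choice of a distinguished element $p$ in each triple $\{p,p',p''\}\subset[L]$, and a $\cB^{\otimes L}$-measurable set of positive measure on which $\kappa(b_p;b_{p'},b_{p''})\le\vartheta$ for all triples. Choose $t\geq2$ with $1+\vartheta^{t-1}<\sqrt{g_1}$. Let $k$ be a large multiple of $L$, and let $\delta$ be small in terms of $k$. Our set has relative measure at least $1-\delta$ in some box $B_1\times\dots\times B_L$ of positive measure. Split $[k]$ into $L$ equal blocks, and choose the $a_i$ in block $p$ independently and uniformly from $B_p$.

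For $I\subset[k]$, let $P$ be the set of blocks containing at least $t$ elements of $I$. At most $(k+1)^{tL}2^{|P|k/L}$ sets $I$ give the same $P$. If $|P|\le2$, we use the bound $\E\,W(a)m_{\pi_I}(a^\perp)\le1$.

Suppose that $|P|\ge3$. Let $A$ consist of $t$ elements of $I$ from each block in $P$, and let $R=[k]\setminus A$. All but at most two members of $P$ are distinguished in some triple inside $P$. Outside an event of probability $O_k(\delta)$, for every $i\in R$ in such a block, the tuple $a_A$ contains $t$ disjoint pairs $(c,c')$ with $\kappa(a_i;c,c')\le\vartheta$. This gives $|\Theta(a_i;a_A)|\le\vartheta^{t-1}$, and hence
\[
\prod_{i\in R}\big(1+\Theta(a_i;a_A)\big)\le2^{k-(|P|-2)k/L}(1+\vartheta^{t-1})^k.
\]

Next, let $\Delta$ be the density of $\pi_A$ on $H$. It is a convolution of at least three bounded functions, so it is a uniform limit of finite linear combinations of characters. Applying \eqref{eq:generic} to each character gives
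\begin{align*}
\E\,W(a_R)m_{\pi_I}(a_R^\perp)&=\E_\beta\E\,\Delta(\beta+\pi_{I\setminus A})\,W(a_R)\,m_\beta(a_R^\perp)\\
&=2^{-|R|}\,\E_\beta\E\,\Delta(\beta+\pi_{I\setminus A})\,m_\beta(\widehat H)\le2^{tL-k}.
\end{align*}
Now use Lemma~\ref{lem:key} and sum over $I$. We obtain
\[
\E\,W(a)S(a)\le C(k+1)^{tL}\,2^{2k/L}(1+\vartheta^{t-1})^k+O_k(\delta),
\]
where $C$ depends only on $t$ and $L$. For large $k$ and small $\delta$ this contradicts \eqref{eq:lower}.
\end{proof}

Call a cube \emph{good} if no two of its vertices are adjacent and all of its triples are coherent.

\begin{corollary}\label{cor:good}
For every sufficiently large $d$, the good $d$-cubes have positive measure.
\end{corollary}

\begin{proof}
Let $d\ge\max\{d_0,L\}$, and let $D$ be large. By Lemmas~\ref{lem:Z}(2) and~\ref{lem:coherent}, in almost every $D$-cube no $d_0$-dimensional subcube is a clique, and any $L$ affinely independent points contain a coherent triple. It is enough to find a good $d$-dimensional subcube in each such cube.

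Order $\F_2^D$ by reading vectors as binary integers. Every $d$-dimensional affine subspace is the image of $\F_2^d$ under an increasing affine map. Color a line, which is just a pair of points, according to adjacency. Color a plane $\{v_1<v_2<v_3<v_4\}$ by the set of $i$ for which the triple omitting $v_i$ is coherent. Two applications of Lemma~\ref{lem:GLR} give a $d$-dimensional subcube on which both colorings are constant. It is not a clique, so it has no edges.

Identify this subcube with $\F_2^d$, preserving the order. Every triple from $\{2^i:0\le i<L\}$ omits the fourth point of its plane. Every triple from $\{2^i-1:1\le i\le L\}$ omits the third point. Adding the all-ones vector to these two sets gives sets whose triples omit the first and the second point. Each of the four sets is affinely independent, so it contains a coherent triple. The common color of the planes is therefore $\{1,2,3,4\}$.
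\end{proof}

\subsection{A subgraph resembling $O_k$}

\begin{proposition}\label{prop:orth}
For every $\delta>0$ there are an internal subspace $H^*\subset H$ of finite index, a probability measure $\mu^*$ on $B$ with bounded density, and measurable choices of an index $j(b)\ge1$ and a character $\gamma_b$ of $H^*$, with the following properties.
\begin{enumerate}
\item The map $\pi$ sends the support of $\mu^*$ into a single coset of $H^*$.
\item If $b,c$ are independent with law $\mu^*$, then $\pi b+\pi c$ is within $\delta$ of uniform on $H^*$ in total variation.
\item With probability at least $1-\delta$, such a pair satisfies $|E_{j(b)}(b,c)|=1$ and
\[
u(b,c)=u_{j(b)}(b,c)=-\gamma_b(\pi b+\pi c).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Take $d$ large, with $2^{-d}\le\delta/2$. The functions $\lambda_j(b,c)=E_j(b,c)\gamma_{j,b}(b)$ are $\cB\otimes\cB$-measurable. By Lemma~\ref{lem:decomp}(1), almost everywhere on $\{|\lambda_j|=1\}$ we have
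\begin{equation}\label{eq:lambda}
u(b,c)=u_j(b,c)=\lambda_j(b,c)\,\gamma_{j,b}(\pi b+\pi c).
\end{equation}
In a good $d$-cube $(b_v)$, coherence gives for each $v$ a single index $j_v$ with $|\lambda_{j_v}(b_v,b_{v'})|=1$ for all $v'\ne v$. Moreover $u(b_v,b_{v'})=-1$, and $\pi b_v+\pi b_{v'}$ is a linear function of $v+v'$. So, for almost every good cube, there are characters $\chi_v$ of $\F_2^d$ such that
\[
(b_v,b_{v'})\in\mathcal S_{v,v'}:=\{(b,c):\lambda_{j_v}(b,c)=-\chi_v(v+v')\}\qquad(v\ne v').
\]
By Corollary~\ref{cor:good}, we can fix all the $j_v$ and $\chi_v$ so that this holds for a set $\mathcal Q$ of cubes of positive measure.

Let $\delta_1$ be small in terms of $d$, $\delta$ and the measure of $\mathcal Q$. Choose a finite internal partition of $B$ such that each $\mathcal S_{v,v'}$ differs from a union of products of parts by a set of measure at most $\delta_1$. Let $\delta_2$ be small in terms of $\delta_1$ and the number of parts. For each part $P$, let $f_P$ be the density on $H$ of the image under $\pi$ of the Loeb measure restricted to $P$. The $f_P$ are bounded by a constant $K$ which does not depend on the partition. Apply Lemma~\ref{lem:Green} to them with parameter $\delta_2$, obtaining a subspace $H_1$. Split each part into \emph{cells} according to the coset of $H_1$ containing $\pi b$.

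Call a cell \emph{regular} if, on its coset, $f_P$ has mean at least $\delta_2^{1/2}$ and nontrivial Fourier coefficients at most $\delta_2$ in absolute value. The other cells have total measure at most $\delta_1$. If $b,c$ are chosen independently and uniformly from two regular cells, Parseval's identity shows that the density of $\pi b+\pi c$ on its coset is within $K^{1/2}\delta_2^{1/4}\le\delta$ of $1$ in $L^2$.

The points of $\mathcal S_{v,v'}$ lying in a product of cells where $\mathcal S_{v,v'}$ has relative measure less than $1-\delta/2$ form a set of measure $O(\delta_1/\delta)$. Recall that affinely independent vertices of a random cube have bounded joint density, and that $H_1$ has index at least $1/\delta_2$. We can therefore choose a cube in $\mathcal Q$ such that the cells $B_v\ni b_v$ are regular, lie over distinct cosets of $H_1$, and $\mathcal S_{v,v'}$ has relative measure at least $1-\delta/2$ in $B_v\times B_{v'}$ for all $v\ne v'$.

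Let $\mu^*$ be the average of the uniform measures on the $B_v$. Let $H^*$ be spanned by $H_1$ and the vectors $\pi b_v+\pi b_0$. Then $H^*/H_1$ is identified with $\F_2^d$, so each $\chi_v$ is a character of $H^*$. For $b\in B_v$, put $j(b)=j_v$ and $\gamma_b=\chi_v\gamma_{j_v,b}$. Properties (1) and (2) hold by construction, and (3) follows from \eqref{eq:lambda}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the theorem fails, and keep the notation of Section~\ref{sec:cliques}. Fix $k$ so large that \eqref{eq:lower} holds and $g_1^k>3k^2$. Apply Proposition~\ref{prop:orth} with $\delta$ small in terms of $k$, and choose $a_1,\dots,a_k$ independently from $\mu^*$. With probability $1-O_k(\delta)$, all pairs $(a_i,a_l)$ with $i\ne l$ satisfy Proposition~\ref{prop:orth}(3).

Let $A\subset[k]$ have two elements, let $R=[k]\setminus A$, and let $J\subset R$. On the event just described, $\Theta(a_i;a_A)=\gamma_{a_i}(\pi_A)$ for $i\in R$. By Lemma~\ref{lem:key} and Proposition~\ref{prop:orth}(2),
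\[
\E\,W(a)m_{\pi_{A\cup J}}(a^\perp)\le2\,\E\,W(a_R)\,m_{\zeta+\pi_J}(a_R^\perp)\prod_{i\in R}\big(1+\gamma_{a_i}(\zeta)\big)+O_k(\delta),
\]
where $\zeta$ is uniform on $H^*$ and independent of $a_R$. Let $p\in\{0,1\}$ be the parity of $|J|$, and substitute $\beta=\zeta+\pi_J$. Then $\beta$ is independent of $a_R$ and uniform on a coset $C_p$ of $H^*$ which depends only on $p$. For $i\in R$ we have
\[
\zeta=(\beta+p\,\pi a_i)+\sum_{l\in J\setminus\{i\}}(\pi a_i+\pi a_l).
\]
If $a_R$ is a clique whose pairs satisfy Proposition~\ref{prop:orth}(3), then $\gamma_{a_i}(\pi a_i+\pi a_l)=-1$ for $l\ne i$. Hence
\[
\gamma_{a_i}(\zeta)=(-1)^p\,\gamma_{a_i}(\beta+p\,\pi a_i)\,(-1)^{1_J(i)}.
\]
Thus, for given $p$, $\beta$ and $a_R$, the product over $i\in R$ is nonzero for at most one $J$, and then it equals $2^{|R|}$. Summing over $J$ and using \eqref{eq:generic}, we get
\[
\sum_{J\subset R}\E\,W(a)m_{\pi_{A\cup J}}(a^\perp)\le2^{|R|+1}\sum_{p=0}^1\E_{\beta\in C_p}\E\,W(a_R)m_\beta(a_R^\perp)+O_k(\delta)\le4+O_k(\delta).
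\]
Every $I\subset[k]$ with $|I|\ge2$ has the form $A\cup J$, and each of the other $k+1$ sets contributes at most $1$. Therefore
\[
\E\,W(a)S(a)\le k+1+4\binom k2+O_k(\delta)\le3k^2<g_1^k.
\]
This contradicts \eqref{eq:lower}.
\end{proof}

For the applications, note that the $\pm1$ matrix of the complement $\overline G$ is $-M-2I$, where $M$ is that of $G$. Hence $\Psi(\overline G)^{1/4}\le\Psi(G)^{1/4}+2n^{-3/4}\le3\Psi(G)^{1/4}$. So Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:both}
\min\{\omega(G),\alpha(G)\}\ge(1-o(1))\log_2(1/\Psi(G))\qquad\text{as }\Psi(G)\to0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:QR}]
Put $\sigma=cn^{\theta-1}$. Property $QR(\theta)$ says that $|\langle1_S,u1_T\rangle|\le2\sigma\sqrt{\mu(S)\mu(T)}$. Since $u_x$ is a difference of two indicator functions, $|\E_z1_S(z)\cor(x,z)|\le4\sigma\sqrt{\mu(S)}$ for all $x$ and $S$. It follows that $\mu\{z:|\cor(x,z)|\ge t\}\le32\sigma^2/t^2$ for $t>0$. Thus, for large $n$,
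\[
\Psi(G)\le\sigma^2+\int_\sigma^1\frac{64\sigma^2}{t}\,dt=O(n^{2\theta-2}\log n),
\]
and the lower bound follows from \eqref{eq:both}.

For the construction, replace each vertex of $O_k$ by an independent set of $t=\lceil2^{k/(2-2\theta)-k}\rceil$ copies. The resulting graph has clique number $k$ and $n=t2^{k-1}\asymp2^{k/(2-2\theta)}$ vertices. The $\pm1$ matrix of $O_k$ is a submatrix of a Hadamard matrix of order $2^k$. So the $\pm1$ matrix of the new graph has norm at most $t2^{k/2}=O(n^\theta)$. These graphs therefore have property $QR(\theta)$, and $k=(2-2\theta)\log_2n+O(1)$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:poly} and~\ref{cor:dio}]
By \cite[Proposition 5.2]{KYY}, which is a consequence of Weil's bound, all but $O_d(1)$ vertices of $X_{f,q}$ have degree $q/2+O_d(\sqrt q)$, and all but $O_d(q)$ pairs of vertices have $q/4+O_d(\sqrt q)$ common neighbors. Since
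\[
q\cor(x,z)=4|N(x,z)|-2|N(x)|-2|N(z)|+q,
\]
we have $\cor(x,z)=O_d(q^{-1/2})$ for all but $O_d(q)$ pairs. Hence $\Psi(X_{f,q})=O_d(1/q)$, and Corollary~\ref{cor:poly} follows from \eqref{eq:both}. Corollary~\ref{cor:dio} is the case $f(x,y)=xy+1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Al} N. Alon, Explicit Ramsey graphs and orthonormal labelings, \emph{Electron. J. Combin.} 1 (1994), R12.
\bibitem{AK} N. Alon and M. Krivelevich, Constructive bounds for a Ramsey-type problem, \emph{Graphs Combin.} 13 (1997), 217--225.
\bibitem{BIP} A. Bishnoi, F. Ihringer, and V. Pepe, A construction for clique-free pseudorandom graphs, \emph{Combinatorica} 40 (2020), 307--314.
\bibitem{BLR} M. Blum, M. Luby, and R. Rubinfeld, Self-testing/correcting with applications to numerical problems, \emph{J. Comput. System Sci.} 47 (1993), 549--595.
\bibitem{CGW} F. R. K. Chung, R. L. Graham, and R. M. Wilson, Quasi-random graphs, \emph{Combinatorica} 9 (1989), 345--362.
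\bibitem{Co} S. D. Cohen, Clique numbers of Paley graphs, \emph{Quaestiones Math.} 11 (1988), 225--231.
\bibitem{CFZ} D. Conlon, J. Fox, and Y. Zhao, Extremal results in sparse pseudorandom graphs, \emph{Adv. Math.} 256 (2014), 206--290.
\bibitem{DK} A. Dujella and M. Kazalicki, Diophantine $m$-tuples in finite fields and modular forms, \emph{Res. Number Theory} 7 (2021).
\bibitem{ES} G. Elek and B. Szegedy, A measure-theoretic approach to the theory of dense hypergraphs, \emph{Adv. Math.} 231 (2012), 1731--1772.
\bibitem{Go98} W. T. Gowers, A new proof of Szemer\'edi's theorem for arithmetic progressions of length four, \emph{Geom. Funct. Anal.} 8 (1998), 529--551.
\bibitem{Go01} W. T. Gowers, A new proof of Szemer\'edi's theorem, \emph{Geom. Funct. Anal.} 11 (2001), 465--588.
\bibitem{GLR} R. L. Graham, K. Leeb, and B. L. Rothschild, Ramsey's theorem for a class of categories, \emph{Adv. Math.} 8 (1972), 417--433.
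\bibitem{GR} S. W. Graham and C. J. Ringrose, Lower bounds for least quadratic nonresidues, in \emph{Analytic Number Theory}, Progr. Math. 85, Birkh\"auser, 1990, 269--309.
\bibitem{Gr} B. Green, A Szemer\'edi-type regularity lemma in abelian groups, with applications, \emph{Geom. Funct. Anal.} 15 (2005), 340--376.
\bibitem{GNNW} P. Gupta, N. Ndiaye, S. Norin, and L. Wei, Optimizing the CGMS upper bound on Ramsey numbers, arXiv:2407.19026.
\bibitem{HIV} J. Han, F. Ihringer, and H. Van Maldeghem, Optimally pseudorandom $K_4$-free graphs, arXiv:2609.32461.
\bibitem{KYY2} S. Kim, C. H. Yip, and S. Yoo, Explicit constructions of Diophantine tuples over finite fields, arXiv:2404.05514.
\bibitem{KYY} S. Kim, C. H. Yip, and S. Yoo, Paley-like quasi-random graphs arising from polynomials, arXiv:2405.09319.
\bibitem{Ru} I. Z. Ruzsa, An analog of Freiman's theorem in groups, \emph{Ast\'erisque} 258 (1999), 323--326.
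\bibitem{Sah} A. Sah, Diagonal Ramsey via effective quasirandomness, arXiv:2005.09251.
\bibitem{San} T. Sanders, On a nonabelian Balog--Szemer\'edi-type lemma, \emph{J. Aust. Math. Soc.} 89 (2010), 127--132.
\bibitem{SSV} B. Sudakov, T. Szab\'o, and V. H. Vu, A generalization of Tur\'an's theorem, \emph{J. Graph Theory} 49 (2005), 187--195.
\bibitem{Tao} T. Tao, Product set estimates for non-commutative groups, \emph{Combinatorica} 28 (2008), 547--594.
\bibitem{TV} T. Tao and V. H. Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.
\bibitem{Th} A. Thomason, Pseudo-random graphs, \emph{Ann. Discrete Math.} 33 (1987), 307--331.
\end{thebibliography}

\end{document}
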